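\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lat}{{\mathbb L}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\off}{{\bf 1}_{x\ne0}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}
\newtheorem{defn}{Definition}

\begin{document}

\title[Connective constant of the spread-out self-avoiding walk]
{Lattice Feynman sums and asymptotic expansion of the connective
constant of the spread-out self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
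We consider self-avoiding walks on $\Z^d$, $d\ge5$, with steps of range $L$, and
prove that their connective constant has an asymptotic expansion to all orders in
powers of $1/L$. The same holds for the amplitude of the number of walks, for the
diffusion constant and for the critical two-point function. Up to an error of any
prescribed order, these quantities satisfy a closed system of equations made of
finitely many lattice Feynman sums. We solve this system within a class of
sequences of functions which is stable under Euler--Maclaurin summation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an integer $d\ge5$. For an integer $L\ge1$, put
$$
M:=2L+1,\qquad \Omega:=\{x\in\Z^d : 0<\|x\|_\infty\le L\}.
$$
A {\it walk} of length $n$ is a sequence $\omega(0),\ldots,\omega(n)$ of points of
$\Z^d$ whose increments lie in $\Omega$. It is {\it self-avoiding} if these points are
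distinct. Let $c_n(x)$ be the number of self-avoiding walks of length $n$ from $0$ to
$x$, and let $c_n:=\sum_xc_n(x)$. By submultiplicativity, the {\it connective constant}
$\mu:=\lim c_n^{1/n}$ exists and $c_n\ge\mu^n$. For $L$ large enough, there are positive
numbers $A$ and $D$, the {\it amplitude} and the {\it diffusion constant}, such that
\begin{equation}\label{known}
c_n\sim A\mu^n,\qquad \frac1{c_n}\sum_x|x|^2c_n(x)\sim Dn
\end{equation}
as $n\to\infty$ (see \cite[Theorem 6.1.1]{MS}).

No exact formula is known for $\mu$, $A$ or $D$, and one asks how they behave when $L$
grows. Penrose \cite{MP} showed that $\mu\sim M^d$ in every dimension. The first
correction is due to van der Hofstad and Sakai \cite{HoS}. Let $Q(x)$ be the
expected number of visits to $x$, at positive times, of the random walk started at $0$
with steps uniform on $\Omega\cup\{0\}$. After a change of normalisation, their
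result reads
\begin{equation}\label{first-order}
\frac{M^d}{\mu}=1+Q(0)+O(M^{-2d}),
\end{equation}
where $Q(0)$ is of order $M^{-d}$. To our knowledge, \eqref{first-order} is the most
precise estimate available, and it was not known whether it can be continued to an
asymptotic series.

We prove that it can. There are real numbers $\mu_j,A_j,D_j$, depending only on $d$,
such that
$$
\mu\sim M^d\sum_{j\ge0}\mu_jM^{-j},\qquad A\sim\sum_{j\ge0}A_jM^{-j},\qquad
D\sim M^2\sum_{j\ge0}D_jM^{-j}
$$
in the sense of asymptotic series, as $L\to\infty$ (see Theorem \ref{thm-main}). Since
$M=2L+1$, these can be rewritten in powers of $1/L$. The proof gives a procedure for
finding the successive terms. For instance, \eqref{first-order} continues as
$$
\frac{M^d}{\mu}=1+Q(0)-\sum_{x\in\Z^d}Q(x)^3+O(M^{-3d}).
$$

\begin{rmk}\rm
For the nearest-neighbour walk, Hara and Slade \cite{HaS} proved that $\mu$ has an
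expansion to all orders in $1/d$; see also Clisby, Liang and Slade \cite{CLS}, who treat
$A$ and $D$ as well. In that problem, only loops of bounded length contribute to a
given order. In the present one, loops of every length already contribute to $Q(0)$.
Kawamoto and Sakai \cite{KS} found the analogue of \eqref{first-order} for lattice
trees and lattice animals, and \cite{HoS} also covers percolation and the contact
process. We do not treat these other models.
\end{rmk}

\begin{rmk}\rm
We use the lace expansion of Brydges and Spencer \cite{BS}, and a continuity argument
of the kind introduced by Slade \cite{GS}. Inclusion-exclusion is applied to the
coefficients of the lace expansion in \cite{HaS,HoS}. Expansions in terms of the exact
two-point function, with remainders bounded by diagrams, go back to the skeleton
inequalities of Brydges, Fr\"ohlich and Sokal \cite{BFS}. These were carried to all
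orders for $\varphi^4$ theories in \cite{BF} and applied to polymers in \cite{BFF}.
The version needed here, for the strictly self-avoiding walk at its critical point and
uniformly in $L$, is proved below.
\end{rmk}

The basic estimates are in Section \ref{sec-sums}. In Section \ref{sec-comb}, we express
the lace expansion through the two-point function, to any order (see Theorem
\ref{thm-skeleton}). In Section \ref{sec-critical}, this gives a closed system of
equations at the critical point (see Theorem \ref{thm-system}), from which the first
terms can be read off. Section \ref{sec-exp} shows that the operations occurring in this
system preserve the existence of an expansion in $1/M$. The main theorem follows by
induction in Section \ref{sec-main}.

\section{Lattice Feynman sums and Green functions}\label{sec-sums}

Put $h:=1/M$, $\beta:=h^d$ and $\Lat:=h\Z^d$. For a function $f$ on $\Lat$ we write
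$\int f:=\beta\sum_{x\in\Lat}f(x)$. The norms $\|f\|_p$, convolutions, and the Fourier
transform $\hat f(k):=\int f(x)e^{ik\cdot x}$ are taken with respect to this measure. The
variable $k$ runs over the torus $\T:=[-\pi M,\pi M]^d$, and
$f(x)=(2\pi)^{-d}\int_\T\hat f(k)e^{-ik\cdot x}dk$. With $w(x):=1+|x|^2$, let
$$
\|f\|_X:=\max(\|f\|_2,\|wf\|_\infty),\qquad \|f\|_Y:=\max(\|wf\|_1,\|wf\|_\infty).
$$
Then $\|wf\|_2\le\|f\|_Y$ and $\|f\|_X\le\|f\|_Y$. As $w(x+y)\le2w(x)w(y)$, we also have
\begin{equation}\label{conv}
\|f*f'\|_Y\le2\|f\|_Y\|f'\|_Y.
\end{equation}
Constants $C$, and those implied by the symbol $O$, never depend on $M$.

\subsection{Feynman sums}
A {\it graph} $\sG$ has a finite set $\sV$ of at least two vertices, a finite set $\sE$
of edges, and two distinguished vertices $o,o'$, its {\it terminals}, which may
coincide. Each edge $e$ goes from a vertex $e^-$ to a different vertex $e^+$. Multiple
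edges are allowed. The {\it loop number} is $\ell(\sG):=|\sE|-|\sV|+1$.

\begin{defn}
Let $\kappa\in\{1,2\}$. A graph is {\rm of type $\kappa$} if every partition of $\sV$
into $q\ge2$ classes is crossed by at least $2q-\kappa$ edges.
\end{defn}

A graph of type $1$ is also of type $2$, and it remains of type $2$ when any one edge is
deleted. By the theorem of Nash-Williams \cite{NW} and Tutte \cite{WT}, a graph is of
type $2$ if and only if it has two edge-disjoint spanning trees.

Given functions $f_e$ on $\Lat$, consider the product $\prod_ef_e(x_{e^+}-x_{e^-})$ with
$x_o=0$. Let $\cV_\sG((f_e))$ be its integral over all $x_v$ with $v\ne o$. When
$o\ne o'$, let $\cI_\sG((f_e))$ be the function of $x_{o'}$ obtained by integrating over
all $x_v$ with $v\ne o,o'$. We write $\cV_\sG(f)$ and $\cI_\sG(f)$ when every $f_e$ is
equal to $f$.

\begin{lem}\label{lem-graph}
For every $h>0$, the following estimates hold.\\
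a) If $\sG$ is of type $2$, then $|\cV_\sG((f_e))|\le\prod_e\|f_e\|_X$.\\
b) If $\sG$ is of type $1$ and $o\ne o'$, then
$\|\cI_\sG((f_e))\|_Y\le|\sE|^2\prod_e\|f_e\|_X$.
\end{lem}

\begin{proof}
Choose two edge-disjoint spanning trees. Bound the factors outside these trees by their
sup norms, and separate the two trees by the Cauchy--Schwarz inequality. For a spanning
tree, the integral of $\prod|f_e|^2$ is $\prod\|f_e\|_2^2$. This proves a). The same
bound holds when $x_{o'}$ is kept fixed : in each tree, bound one edge of the path from
$o$ to $o'$ by its sup norm.

For b), use $w(x_{o'})\le|\sE|\sum_ew(x_{e^+}-x_{e^-})$. In the term of index $e$, bound
$w|f_e|$ by its supremum, and apply the two bounds just proved to the graph with $e$
deleted.
\end{proof}

\subsection{Green functions}
Put $\rho(k):=\min(1,|k|)$ and $\kk:=1+|k|$. For a function $F$ of class $C^2$ away from
the origin, let
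$$
|F|_*:=|F|+\rho\,|\nabla F|+\rho^2|\nabla^2F|.
$$
This is a function of $k$, and $|FF'|_*\le C|F|_*|F'|_*$.

Let $u$ be the indicator function of $(-\frac12,\frac12)^d$. Then $\int u=1$ and
$\hat u(k)=\prod_i\phi(k_i)$, where
$$
\phi(t)=\frac1M\sum_{|n|\le L}\cos\frac{nt}M=\frac{\sin(t/2)}{M\sin(t/2M)}.
$$
For $|t|\le2\pi$, these two expressions give $0\le\phi(t)\le1-ct^2$ with an absolute
constant $c>0$. For $|t|\le\pi M$, the denominator of the second is at least $|t|/\pi$ in
absolute value, and its first two derivatives are bounded by $1$. Hence
$|\phi|\le\frac12$ for $2\pi\le|t|\le\pi M$, and $\phi,\phi',\phi''$ are
$O(1/(1+|t|))$. So there is $c_0=c_0(d)>0$ such that
\begin{equation}\label{u-bounds}
|\hat u|\le1-c_0\rho^2,\qquad|\hat u|_*\le C\kk^{-1}\qquad\text{on }\T.
\end{equation}

Call a function $E$ on $\Lat$ {\it balanced} if it is real and even, $\int E=0$ and
$\|E\|_Y\le c_0/2$. Then $|\hat E|\le\rho^2\|E\|_Y$. If $J=\lambda u+E$ with
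$-1\le\lambda\le1$, it follows that $1-\hat J\ge c_0\rho^2/2$. We define $\Gamma_J$ to be
the function on $\Lat$ with Fourier transform $\hat J/(1-\hat J)$. In particular
$\Gamma_u(x)=M^dQ(Mx)$. With $S:=1/(1-\hat u)$, we have for $n\ge1$
\begin{equation}\label{resolvent}
\hat\Gamma_{u+E}=-1+\sum_{i=0}^{n-1}\hat E^iS^{i+1}+\hat R_n,
\qquad\text{where }\hat R_n:=\frac{(\hat ES)^n}{1-\hat u-\hat E}.
\end{equation}

\begin{lem}\label{lem-green}
There is $K=K(d)\ge1$ such that $\|\Gamma_{\lambda u+E}\|_X\le K$ whenever $E$ is
balanced and $|\lambda|\le1$. Moreover $\|R_n\|_X\le C_n\|E\|_Y^n$ for every $n\ge1$.
\end{lem}

\begin{proof}
We first note a criterion. If $\hat f$ is of class $C^2$ on the torus minus the origin,
then
\begin{equation}\label{criterion}
|\hat f|_*\le\psi\rho^{-2}\quad\Longrightarrow\quad
\|f\|_X\le C\big(\|\psi\|_{L^\infty(\T)}+\|\psi\|_{L^1(\T)}\big).
\end{equation}
Indeed $\rho^{-4}$ is integrable near the origin, because $d\ge5$. So the right hand
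side bounds the $L^2$ norm of $\hat f$, and the $L^1$ norms of $\hat f$ and of its
Laplacian. It remains to use Parseval's formula and to integrate twice by parts. There is
no boundary term at the origin, since $\hat f=O(|k|^{-2})$ and
$\nabla\hat f=O(|k|^{-3})$.

For any $f$, the $L^2$ and $L^\infty$ norms of $|\hat f|_*$ are at most $C\|f\|_Y$. As
$J=\lambda u+E$ is even, we have $|\nabla\hat J|\le C\rho$, and therefore
\begin{equation}\label{inverse}
|(1-\hat J)^{-1}|_*\le C\rho^{-2}.
\end{equation}
The Fourier transform of $\Gamma_J-J$ is $\hat J^2/(1-\hat J)$. So \eqref{criterion},
with $\psi=C|\hat J|_*^2$, proves the first assertion.

Since $|\hat E|_*\le C\rho^2\|E\|_Y$, the $L^2$ and $L^\infty$ norms of
$\theta:=|\hat ES|_*$ are at most $C\|E\|_Y$. For $n\ge2$, apply \eqref{criterion} to
$R_n$ with $\psi=C_n\theta^n$. For $n=1$, write
$$
\hat R_1=\hat E+\frac{\hat ES(\hat u+\hat J-\hat u\hat J)}{1-\hat J},\qquad J=u+E,
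$$
and apply it to the second term with $\psi=C\theta(|\hat u|_*+|\hat J|_*)$.
\end{proof}

\section{A combinatorial expansion}\label{sec-comb}

For $z\ge0$, the {\it two-point function} is $G_z(x):=\sum_nc_n(x)z^n$. We rescale it by
setting
$$
p:=z/\beta,\qquad g(x)=g_z(x):=\beta^{-1}G_z(Mx)\,\off\qquad(x\in\Lat).
$$
The walks of length one show that $p\le\|g\|_\infty$. In this section we assume that
$\|g\|_X$ is finite.

\subsection{Networks}

\begin{defn}
The {\rm objects} of a graph are its vertices and its edges. A {\rm network} $\sN$ is a
graph together with a set of unordered pairs of distinct objects, called
{\rm constraints}. It is {\rm free} if this set is empty.
\end{defn}

A {\it configuration} of $\sN$ assigns a point $y_v\in\Z^d$ to each vertex, with $y_o=0$,
and a self-avoiding walk $\omega_e$ of positive length from $y_{e^-}$ to $y_{e^+}$ to each
edge. The {\it support} of $v$ is $\{y_v\}$, and that of $e$ is the set of points of
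$\omega_e$ other than its two ends. We require that two objects forming a constraint have
disjoint supports. Let $Z_\sN(y)$ be the sum of $z^m$ over the configurations with
$y_{o'}=y$, where $m$ is the total length of the walks.

Deleting constraints can only increase $Z_\sN$. If $\sN$ is free, with graph $\sG$ of
loop number $\ell$, then
\begin{equation}\label{free}
\sum_yZ_\sN(y)=\beta^\ell\,\cV_\sG(g),\qquad
\beta^{-1}Z_\sN(Mx)=\beta^\ell\,\cI_\sG(g)(x)\ \text{ if }o\ne o'.
\end{equation}
If $o=o'$, then $Z_\sN$ vanishes outside the origin.

\begin{prop}\label{prop-network}
Let $\sN$ be a network of type $\kappa$ and loop number $\ell$, and let $n>\ell$. Then
$Z_\sN$ is a finite linear combination of functions $Z_{\sN'}$, where each $\sN'$ is of
type $\kappa$, and is either free with loop number less than $n$, or has loop number $n$.
The networks $\sN'$ and the coefficients, which are integers, do not depend on $M$ or
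$z$. The free network on the graph of $\sN$ has coefficient $1$, and all the other
$\sN'$ have loop number greater than $\ell$.
\end{prop}

\begin{proof}
To {\it cut} an edge $e$ at a vertex $v\ne e^\pm$ means the following. Replace $e$ by an
edge $e_1$ from $e^-$ to $v$ and an edge $e_2$ from $v$ to $e^+$. Replace each constraint
$\{e,b\}$ by $\{e_1,b\}$, $\{v,b\}$ and $\{e_2,b\}$. Finally, make every pair among
$e^-,e_1,v,e_2,e^+$ a constraint. Since a self-avoiding walk visits a point at most once,
this amounts to requiring that $y_v$ lie in the support of $e$.

Choose a constraint of $\sN$, and let $\sN_0$ be the network obtained by deleting it. If
the constraint consists of two adjacent vertices, or of an edge and one of its ends, it
holds automatically and $Z_\sN=Z_{\sN_0}$. Otherwise
\begin{equation}\label{incl-excl}
Z_\sN=Z_{\sN_0}-Z_{\sN_1},
\end{equation}
where $\sN_1$ describes the configurations of $\sN_0$ which violate the constraint. It is
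obtained from $\sN_0$ as follows.\\
i) For two vertices, identify them.\\
ii) For a vertex $v$ and an edge $e$, cut $e$ at $v$.\\
iii) For two edges $e,f$, cut both at one new vertex $v$, and add the constraints
$\{e_1,f_1\}$ and $\{e_1,f_2\}$. Then $y_v$ is the first point along $\omega_e$ which is
common to the two supports.

In each case the loop number increases by one, and no edge with equal ends appears. Let
us check that $\sN_1$ is of type $\kappa$. This is clear in case i). In the other cases,
take a partition of the vertices of $\sN_1$ into $q\ge2$ classes. If each class contains
a vertex of $\sN$, then at least $2q-\kappa$ edges of $\sN$ cross the induced partition,
and each of them gives at least one crossing edge of $\sN_1$. If not, we are in case iii)
and $\{v\}$ is a class. The partition is then crossed by the four edges at $v$ and, when
$q\ge3$, by at least $2(q-1)-\kappa-2$ others. In all cases there are at least
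$2q-\kappa$ crossing edges.

Repeat \eqref{incl-excl} on each network which is not free and has loop number less than
$n$. Each resulting term has either one constraint fewer or one loop more, so the process
ends.
\end{proof}

\subsection{The lace expansion in terms of networks}
We recall the lace expansion (see \cite{BS} and \cite[\S5.2]{MS}). A {\it lace} with
$\ell\ge1$ bonds on $[0,m]$ is a family of pairs of integers $s_i<t_i$, $1\le i\le\ell$,
such that
$$
s_1=0,\quad t_\ell=m,\quad s_i<s_{i+1}<t_i<t_{i+1}\ \ (i<\ell),\quad
t_i\le s_{i+2}\ \ (i<\ell-1).
$$
Call the $s_i,t_i$ {\it marked times}. To each lace is attached a set of
{\it compatible} pairs $s<t$, of which we need only the following properties. For
$\ell=1$, all pairs except $(0,m)$ are compatible. For $\ell\ge2$, all pairs in a closed
interval between two consecutive marked times are compatible, and the compatibility of any
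pair depends only on the positions of $s$ and $t$ relative to the marked times.

Let $b_m^{(\ell)}(y)$ be the number of pairs made of such a lace and of a walk $\omega$ of
length $m$ from $0$ to $y$, with $\omega(s_i)=\omega(t_i)$ for all $i$ and
$\omega(s)\ne\omega(t)$ for all compatible pairs. The lace expansion is the identity of
formal power series in $z$
\begin{equation}\label{lace}
G_z=\delta_0+(z{\bf 1}_\Omega+\Pi)*G_z,\qquad
\Pi(y):=\sum_{\ell,m\ge1}(-1)^\ell\,b_m^{(\ell)}(y)z^m,
\end{equation}
where the convolution is the ordinary one on $\Z^d$. We put
$$
P(x):=\beta^{-1}\Pi(Mx)\,\off,\qquad
\dot\Pi:=\sum_{\ell,m,y}(-1)^\ell\,m\,b_m^{(\ell)}(y)z^m.
$$

\begin{thm}\label{thm-skeleton}
Suppose that $M$ is large enough and that $\|g\|_X\le3K$. Then, uniformly in $z$,
\begin{equation}\label{absolute}
\sum_{\ell,m,y}\big(m+w(hy)\big)\,b_m^{(\ell)}(y)z^m=O(\beta).
\end{equation}
For every $n\ge2$ we have, again uniformly in $z$,
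\begin{align}
\Big\|P-\off\sum_{2\le\ell(\sG)<n}\alpha_\sG\,\beta^{\ell(\sG)}\cI_\sG(g)\Big\|_Y
&=O(\beta^n),\label{skeleton-1}\\
\dot\Pi+p\beta\int ug-\sum_{1\le\ell(\sG)<n}\alpha'_\sG\,\beta^{\ell(\sG)}\cV_\sG(g)
&=O(\beta^n).\label{skeleton-2}
\end{align}
These sums are finite, and their graphs and integer coefficients do not depend on $M$ or
$z$. The graphs in \eqref{skeleton-1} are of type $1$ with distinct terminals, and those
in \eqref{skeleton-2} are of type $2$. For $n\ge3$, the terms of lowest loop number in the
two sums are $\beta^2g^3$ and $-\beta\int g^2$ respectively.
\end{thm}

The proof rests on the following description of laces.

\begin{lem}\label{lem-lace}
For $\ell\ge2$, the function $\sum_mb_m^{(\ell)}z^m$ is a sum of at most $2^{\ell-2}$
functions $Z_\sN$. The networks $\sN$ do not depend on $M$ or $z$. They are of type $1$,
have loop number $\ell$, and have at most $2\ell-1$ edges.
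\end{lem}

\begin{proof}
Sort the laces according to the set of indices $i$ with $t_i=s_{i+2}$. Fix such a set,
with $j$ elements. Take as vertices the marked times, with $s_i$ identified to $t_i$ for
every $i$. Take as edges the intervals between consecutive marked times, and as terminals
the classes of $0$ and $m$. There are $\ell-j$ vertices and $2\ell-j-1$ edges, and
consecutive marked times give different vertices. By the properties recalled above, the
conditions $\omega(s)\ne\omega(t)$ say that each edge carries a self-avoiding walk and that
certain objects have disjoint supports. (If they required a vertex to avoid itself, the
term would vanish and we would omit it.)

Add an edge from the last marked time to the first. The edges then form a closed circuit,
so each non-empty proper set of vertices is joined to its complement by a positive even
number of edges. Suppose that this number is $2$. Then this set or its complement consists
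of all the marked times in some interval. If that interval contains $s_i$ and $t_i$, it
contains $t_{i-1}$ and $s_{i+1}$, when they exist, and hence the two neighbouring bonds. So
it contains every bond, which is absurd. The number is thus at least $4$, and a partition
into $q\ge2$ classes is crossed by at least $2q$ edges. At most one of them is the added
edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-skeleton}]
The laces with one bond contribute only at $y=0$, and
$$
\sum_mb_m^{(1)}(0)z^m=z\sum_{y\in\Omega}G_z(y)=p\beta\int ug=O(\beta).
$$
Marking a time in $(0,m)$ shows that $\sum_m(m-1)b_m^{(1)}(0)z^m=\sum_yZ_\sN(y)$, where
$\sN$ has two vertices joined by two edges, and these two edges form a constraint. This
network is of type $2$ and has loop number $1$.

Now let $\sN$ be one of the networks of Lemma \ref{lem-lace}. The total length $m$ of a
configuration is $|\sE|$ plus the sum of the cardinalities of the supports of the edges.
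So inserting the factor $m$ in $Z_\sN$ gives $|\sE|Z_\sN+\sum_eZ_{\sN(e)}$, where $\sN(e)$
is obtained by cutting $e$ at a new vertex $v$. The network $\sN(e)$ has loop number
$\ell$. It is of type $2$, by the count made in Proposition \ref{prop-network} : a
partition with $\{v\}$ as a class is crossed by the two edges at $v$ and, when $q\ge3$, by
at least $2(q-1)-2$ others.

By \eqref{free} and Lemma \ref{lem-graph}, the laces with $\ell\ge2$ bonds therefore
contribute at most $(C\beta)^\ell$ to the left hand side of \eqref{absolute}, and at most
$(C\beta)^\ell$ to $\|P\|_Y$. This proves \eqref{absolute}. It also shows that the laces
with $\ell\ge n$ can be neglected in \eqref{skeleton-1} and \eqref{skeleton-2}. Apply
Proposition \ref{prop-network} to the finitely many remaining networks. The free networks
give the stated sums, by \eqref{free}. Those of loop number $n$ are bounded by free ones,
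and so contribute $O(\beta^n)$ by Lemma \ref{lem-graph}. The last assertion holds because
the graph of a lace with two bonds consists of three edges joining its two terminals.
\end{proof}

\section{Behaviour of the two-point function at the critical point}\label{sec-critical}

Let $z_c:=1/\mu$, so that $p=M^d/\mu$ when $z=z_c$.

\begin{thm}\label{thm-system}
Let $M$ be large enough and $z=z_c$. Then $\|g\|_X\le2K$. There is a real number
$a=1+O(\beta)$ such that the function
\begin{equation}\label{def-E}
E:=a^{-1}\Big(P-u\int P\Big)
\end{equation}
is balanced, with $\|E\|_Y=O(\beta^2)$, and such that
\begin{equation}\label{system}
a=1+\beta\,\Gamma_{u+E}(0),\qquad g=a^{-1}\Gamma_{u+E}\,\off,\qquad p=a-\int P.
\end{equation}
Moreover
\begin{equation}\label{A-D}
A^{-1}=(1-\beta)p+\dot\Pi,\qquad D=AM^2\int|x|^2(pu+P).
\end{equation}
\end{thm}

\begin{exm}\label{exm-first}\rm
By Lemma \ref{lem-green} with $n=1$, we have $\|\Gamma_{u+E}-\Gamma_u\|_X=O(\beta^2)$.
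Hence $a=1+Q(0)+O(\beta^3)$. By \eqref{skeleton-1},
$\int P=\beta^2\int\Gamma_u^3+O(\beta^3)$. So \eqref{system} gives
$$
\frac{M^d}{\mu}=1+Q(0)-\sum_{y}Q(y)^3+O(M^{-3d}).
$$
Since $u*\Gamma_u=\Gamma_u-u$, formula \eqref{skeleton-2} gives
$\dot\Pi=\beta-Q(0)-\sum_yQ(y)^2+O(\beta^2)$. Therefore
\begin{align*}
A&=1+\sum_yQ(y)^2+O(M^{-2d}),\\
D&=\frac{d(M^2-1)}{12}\Big(1+Q(0)+\sum_yQ(y)^2+O(M^{-2d})\Big).
\end{align*}
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm-system}]
Let $0\le z<z_c$, and suppose that $\|g_z\|_X\le3K$. By \eqref{absolute}, the identity
\eqref{lace} holds between absolutely summable functions. Put
$$
a:=1+z-\Pi(0),\qquad J:=a^{-1}(pu+P),\qquad\lambda:=\int J.
$$
We have $a=1+O(\beta)$, by \eqref{absolute} and since $z=p\beta\le3K\beta$. The Fourier
transform of \eqref{lace} is
\begin{equation}\label{fourier-lace}
a(1-\hat J)(1+\hat g)=1.
\end{equation}
At $k=0$, this reads $\lambda=1-1/(a\chi)$, where $\chi:=\sum_nc_nz^n\ge1$. So
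$|\lambda|\le1$ for large $M$. We have $J=\lambda u+E$ with $E$ as in \eqref{def-E}.
Formula \eqref{skeleton-1} with $n=2$ gives $\|E\|_Y=O(\beta^2)$, so $E$ is balanced. By
\eqref{fourier-lace}, $\hat\Gamma_J=a-1+a\hat g$. As $g(0)=0$, this means that
\begin{equation}\label{subcritical}
a=1+\beta\,\Gamma_J(0),\qquad g=a^{-1}\Gamma_J\,\off.
\end{equation}
Lemma \ref{lem-green} now gives $\|g_z\|_X\le2K$ for large $M$.

The function $z\mapsto\|g_z\|_X$ is continuous on $[0,z_c)$, because for fixed $M$ the
coefficient of $z^n$ in $g_z$ has norm at most a constant times $n^2c_n$. It vanishes at
$0$, and we have just seen that it takes no value in $(2K,3K]$. So it is at most $2K$ on
$[0,z_c)$, and also at $z_c$ by monotone convergence.

Thus Theorem \ref{thm-skeleton} applies at $z_c$. By \eqref{absolute}, the quantities
$a$, $P$ and $J$ are continuous from the left there. Since $c_n\ge\mu^n$, we have
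$\chi\to\infty$ as $z\to z_c$. Hence $\lambda=1$ at $z_c$, that is $p=a-\int P$. The bound
$1-\hat J\ge c_0\rho^2/2$ allows us to pass to the limit in \eqref{subcritical} by
dominated convergence. This proves \eqref{system}.

Finally, \eqref{lace} gives, for $z<z_c$,
$$
\chi^{-1}=1-z|\Omega|-\sum_y\Pi(y),\qquad
\sum_y|y|^2G_z(y)=\chi^2\sum_y|y|^2(z{\bf 1}_\Omega+\Pi)(y).
$$
By \eqref{known}, the left hand sides are asymptotic to $A^{-1}(1-z/z_c)$ and
$AD(1-z/z_c)^{-2}$ as $z\to z_c$. By \eqref{absolute}, the first right hand side can be
differentiated term by term up to $z_c$, and the last sum is continuous up to $z_c$.
Comparing the two sides gives \eqref{A-D}.
\end{proof}

\section{Asymptotic expansions of sequences of lattice functions}\label{sec-exp}

The equations above depend on $M$ through the explicit powers of $\beta$, and also through
the lattice $\Lat$ on which the sums are taken. We now deal with the second dependence.
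Since $u$ is discontinuous, the coefficients of our expansions will only be piecewise
smooth.

\subsection{Cells and expansions}
The hyperplanes $y_i=c$ and $y_i-y_j=c$, for $c\in\frac12\Z$, divide $\R^n$ into relatively
open bounded polytopes of all dimensions. A {\it cell} of $(\R^d)^n=(\R^n)^d$ is a product
of $d$ such polytopes. For $n=1$, a cell is a product of points of $\frac12\Z$ and of open
intervals between consecutive such points. There are finitely many cells up to integer
translations. Each of the maps $(x_1,\ldots,x_n)\mapsto\pm x_i$ and
$(x_1,\ldots,x_n)\mapsto x_i-x_j$ sends every cell into a cell of $\R^d$.

A complex function $f$ on $\R^d$ is {\it piecewise $C^r$} if its restriction to each cell
$\sigma$ extends to a $C^r$ function on $\overline\sigma$. For $q\in\Z^d$, let $f^{[r]}(q)$
be the largest of the $C^r$ norms of these restrictions, over the cells contained in
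$q+[-1,1]^d$. We write $f\in X^r$ (resp. $f\in Y^r$) if $f^{[r]}$ has finite $X$ norm
(resp. $Y$ norm) on $\Z^d$, that is for $h=1$. The restrictions of $f$ to the lattices
$\Lat$ are then bounded in the corresponding norm, uniformly in $M$.

\begin{defn}
Let $N\ge1$. For each large odd $M$, let $f_M$ be a function on $\Lat$. The sequence
$(f_M)$ has an {\rm $X$-expansion to precision $N$} if, for every $r\ge0$, there are
$\varphi_0,\ldots,\varphi_{N-1}\in X^r$, independent of $M$, such that
$$
\Big\|f_M-\sum_{j<N}h^j\varphi_j\Big\|_X=O(h^N).
$$
We define {\rm $Y$-expansions} in the same way. A sequence of numbers has an
{\rm expansion to precision $N$} if it is a polynomial in $h$ up to $O(h^N)$.
\end{defn}

We usually omit the index $M$. A $Y$-expansion is also an $X$-expansion, and $u$ has a
$Y$-expansion to every precision. Expansions to precision $N$ are preserved by sums, by
multiplication by $\off$, and by multiplication by a sequence of numbers having an
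expansion to precision $N$. If $f$ has an $X$-expansion to precision $N$, then $f(0)$ has
an expansion to precision $N$.

\subsection{Expansions of Feynman sums}

\begin{prop}\label{prop-sums}
Let all expansions be to a fixed precision $N$.\\
a) Suppose that the $f_e$ have $X$-expansions. If $\sG$ is of type $2$, then
$\cV_\sG((f_e))$ has an expansion. If $\sG$ is of type $1$ and $o\ne o'$, then
$\cI_\sG((f_e))$ has a $Y$-expansion.\\
b) If $f$ and $f'$ have $Y$-expansions, then so has $f*f'$.\\
c) If $f$ has a $Y$-expansion, then $\hat f=\sum_{j<N}h^jF_j+h^NH_M$, where the $F_j$ are
independent of $M$, the functions $F_j$ and $H_M$ are of class $C^2$ on $\R^d$, and their
derivatives of order at most $2$ are $O(\kk^b)$ for some $b\ge0$.
\end{prop}

We begin with the case of a single cell.

\begin{lem}\label{lem-cell}
Let $n\ge1$, $n'\in\{0,1\}$, $N\ge1$ and $r\ge0$. There are $r'$ and $C$ with the following
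property. The projection $\sigma'$ of a cell $\sigma$ of $(\R^d)^n$ on the first $n'$
factors is a cell (a point if $n'=0$), and there are linear maps
$T_j:C^{r'}(\overline\sigma)\to C^r(\overline{\sigma'})$ of norm at most $C$ such that
$$
\Big|\beta^{n-n'}\sum_{y\in\Lat^{n-n'},\,(x,y)\in\sigma}\varphi(x,y)
-\sum_{j<N}h^jT_j\varphi(x)\Big|\le Ch^N\|\varphi\|_{C^{r'}}
$$
for all odd $M$ and all $x\in\sigma'\cap\Lat^{n'}$.
\end{lem}

\begin{proof}
We sum over one real coordinate $t$ at a time. Let $y_i$ be the coordinates not yet summed
which belong to the same one of the $d$ directions. The hyperplanes involving $t$ are
$t=c$ and $t=y_i+c$, with $c\in\frac12\Z$. The relative order of these values of $t$ is
constant on each polytope cut out by the other hyperplanes. So the projection forgetting
$t$ maps our polytope onto one of those, and its fibre is either a point $\{\xi\}$ or an
open interval $(\xi,\xi')$. Here $\xi$ and $\xi'$ are fixed expressions of the form $c$ or
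$y_i+c$.

Let the $y_i$ lie in $h\Z$. As $M$ is odd, $\xi/h$ is congruent to $c$ modulo $1$, and
likewise for $\xi'$. So the periodic Bernoulli functions take values at $\xi/h$ and
$\xi'/h$ which depend neither on $M$ nor on the $y_i$. The Euler--Maclaurin formula gives
\begin{align*}
h\sum_{t\in h\Z,\ \xi<t<\xi'}\varphi(t)=\int_\xi^{\xi'}\varphi(t)\,dt
&+\sum_{j=1}^{N-1}h^j\big(\gamma_j\varphi^{(j-1)}(\xi)+\gamma'_j\varphi^{(j-1)}(\xi')\big)\\
&+O\big(h^N\|\varphi\|_{C^N}\big),
\end{align*}
with constants $\gamma_j,\gamma_j'$ depending only on the two values of $c$ modulo $1$.
For a fibre $\{\xi\}$, the sum is $h\varphi(\xi)$ if $c\in\Z$, and $0$ otherwise. In both
cases, the coefficient of each $h^j$ is a function of the remaining coordinates. It depends
linearly and boundedly on $\varphi$, with a loss of at most $N$ derivatives.

We iterate this on the coefficients. Each coordinate takes at most $M$ values in a cell, so
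later summations do not enlarge the errors. The constants are uniform in $\sigma$, by
invariance under integer translations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sums}]
Consider $\cI_\sG$. Fix $r$, and take $r'$ as in Lemma \ref{lem-cell}, with $n=|\sV|-1$ and
$n'=1$, the first variable being $x_{o'}$. By multilinearity and Lemma \ref{lem-graph}, we
may assume that each $f_e$ is a fixed element of $X^{r'}$.

Each cell $\sigma$ lies in a cube $\prod_v(q_v+[0,1)^d)$ with $q_v\in\Z^d$, and a cube
contains a bounded number of cells. On $\sigma$, the product
$\prod_ef_e(x_{e^+}-x_{e^-})$ is of class $C^{r'}$ up to the boundary, with norm at most
$C\prod_ef_e^{[r']}(q_{e^+}-q_{e^-})$, where $q_o=0$. Apply Lemma \ref{lem-cell} and sum
over the cells. We get piecewise $C^r$ coefficients and a remainder. On the cells in
$q+[0,1)^d$, the $C^r$ norms of the coefficients, and $h^{-N}$ times the remainder, are
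bounded by $C\,\cI_\sG((f_e^{[r']}))(q)$, where this Feynman sum is taken on $\Z^d$. It has
finite $Y$ norm, by Lemma \ref{lem-graph} with $h=1$. This is the required expansion.

The same argument with $n'=0$ applies to $\cV_\sG$. With \eqref{conv} in place of Lemma
\ref{lem-graph}, it proves b).

For c), take $n=1$, $n'=0$ and $r=0$. A term of $Y$ norm $O(h^N)$ has a Fourier transform
which is $O(h^N)$ in $C^2$. So we may assume that $f$ is a fixed element of $Y^{r'}$. On a
cell in $q+[0,1)^d$, the function $f(x)e^{ik\cdot x}$ and its derivatives in $k$ of order
at most $2$ have $C^{r'}$ norm at most $Cw(q)f^{[r']}(q)\kk^{r'}$. Apply Lemma
\ref{lem-cell} and sum over the cells. This gives c), with $b=r'$.
\end{proof}

\subsection{Expansions of Green functions}

\begin{prop}\label{prop-green}
Let $E=(E_M)$ be a sequence of balanced functions with $\|E\|_Y=O(h)$. If $E$ has a
$Y$-expansion to precision $N$, then $\Gamma_{u+E}$ has an $X$-expansion to precision $N$.
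\end{prop}

\begin{proof}
For real $s,b$, let $\cF(s,b)$ be the set of sequences of functions on
$\T\setminus\{0\}$ of the form $\sum_{j<N}h^jF_j+h^NH_M$, where the $F_j$ are $C^2$
functions on $\R^d\setminus\{0\}$, independent of $M$, and
$$
|F_j|_*\le C\rho^{2s}\kk^b\ \text{ on }\R^d\setminus\{0\},\qquad
|H_M|_*\le C\rho^{2s}\kk^b\ \text{ on }\T\setminus\{0\}.
$$
These sets grow when $s$ decreases or $b$ increases, and
$\cF(s,b)\,\cF(s',b')\subset\cF(s+s',b+b')$. We need the following lemma.

\begin{lem}\label{lem-invert}
Let $r\ge0$ and $b\ge N+r+2d$. Suppose that $\hat f$ is of class $C^2$ on the torus minus
the origin and belongs to $\cF(-1,-b)$. Then there are $\varphi_j\in X^r$ such that
$\|f-\sum_{j<N}h^j\varphi_j\|_X=O(h^N)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-invert}]
Let $\varphi_j(x):=(2\pi)^{-d}\int_{\R^d}F_j(k)e^{-ik\cdot x}dk$. For $|\alpha|\le r$, the
function $k^\alpha F_j$ and its Laplacian are integrable. Integrating by parts as in
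\eqref{criterion}, we see that $w\,\partial^\alpha\varphi_j$ is bounded. Also
$\kk^{r+d}F_j$ is square integrable, so $\varphi_j$ lies in the Sobolev space $H^{r+d}$.
The Sobolev inequality on the cubes $q+[-1,1]^d$ then shows that $\varphi_j^{[r]}$ is
square summable. Hence $\varphi_j\in X^r$.

The restriction of $\varphi_j$ to $\Lat$ has Fourier transform
$\sum_{q\in\Z^d}F_j(k+2\pi Mq)$. On $\T$, the terms with $q\ne0$ add up to $O(M^{-b})$ in
$C^2$. So \eqref{criterion} applies to $f-\sum h^j\varphi_j$ with
$\psi=C(h^N\kk^{-b}+M^{-b})$. As $\T$ has volume $O(M^d)$, the lemma follows.
\end{proof}

Let $U(k):=\prod_i\frac{\sin(k_i/2)}{k_i/2}$, the limit of $\hat u$ as $M\to\infty$, and
let $W:=\hat u-U$. The function $U$ satisfies the bounds \eqref{u-bounds} on $\R^d$, and
$|(1-U)^{-1}|_*\le C\rho^{-2}$.

Apply Proposition \ref{prop-sums} c) to $E$ and to $u$. For every $M$, the functions
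$\hat E$ and $W$ vanish at the origin, together with their gradients. The same is then
true of the coefficients and remainders of their expansions. By Taylor's formula, there is
$b\ge0$ such that
$$
\hat E,\,W\in\cF(1,b),\qquad|W|_*\le Ch\rho^2\kk^b.
$$
From \eqref{inverse} and the identity
$$
S=\sum_{i<N}\frac{W^i}{(1-U)^{i+1}}+\frac{W^NS}{(1-U)^N},
$$
we deduce that $S\in\cF(-1,Nb)$.

Next, let $\nu\ge N$ and expand $\hat u^\nu=(U+W)^\nu$. For $i<N$, the term $U^{\nu-i}W^i$
lies in $\cF(0,ib+i-\nu)$. For $i\ge N$, use the above bound on $N$ of the factors $W$, and
the bound $C\kk^{-1}$ on all other factors. This gives
$|U^{\nu-i}W^i|_*\le Ch^N\kk^{Nb+N-\nu}$. Hence
\begin{equation}\label{decay}
\hat u^\nu\in\cF(0,Nb+N-\nu).
\end{equation}

Now use \eqref{resolvent} with $n=N$. By Lemma \ref{lem-green}, $\|R_N\|_X=O(h^N)$. In the
other terms, substitute $S=1+\hat u+\cdots+\hat u^{\nu-1}+\hat u^\nu S$. We get a linear
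combination of non-constant monomials in $\hat u$ and $\hat E$, and of products
$$
\hat u^{\nu'}\hat E^iS^j,\qquad\nu'\ge\nu,\quad j\le i+1\le N.
$$
The monomials are Fourier transforms of convolution products, which have $Y$-expansions by
Proposition \ref{prop-sums} b). By \eqref{decay}, the other products lie in
$\cF(-1,b'-\nu)$, where $b'$ does not depend on $\nu$. Given $r$, choose
$\nu\ge b'+N+r+2d$ and apply Lemma \ref{lem-invert} to them. This proves Proposition
\ref{prop-green}.
\end{proof}

\section{The expansion to all orders}\label{sec-main}

\subsection{Statement of the theorem}

\begin{thm}\label{thm-main}
Let $d\ge5$. There are real numbers $\mu_j,A_j,D_j$, for $j\ge0$, depending only on $d$,
such that for every $N\ge1$, as $M=2L+1$ tends to $\infty$,
\begin{align*}
M^{-d}\mu&=\sum_{j<N}\mu_jM^{-j}+O(M^{-N}),\\
A&=\sum_{j<N}A_jM^{-j}+O(M^{-N}),\\
M^{-2}D&=\sum_{j<N}D_jM^{-j}+O(M^{-N}).
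\end{align*}
Moreover, the rescaled critical two-point function $M^dG_{z_c}(Mx)\,\off$ has an
$X$-expansion to every precision.
\end{thm}

\begin{exm}\rm
Example \ref{exm-first} shows that $\mu_0=A_0=1$, $D_0=d/12$, and $\mu_j=A_j=0$ for
$0<j<d$. Put
$$
\kappa_n:=\frac1\pi\int_{-\infty}^\infty\Big(\frac{\sin t}t\Big)^ndt,
$$
so that $\kappa_1,\kappa_2,\kappa_3,\kappa_4$ are $1,1,\frac34,\frac23$. Then
$u^{*n}(0)\to\kappa_n^d$ as $M\to\infty$, and $u^{*n}(0)=O(n^{-d/2})$ by the bounds on
$\phi$ in Section \ref{sec-sums}. Hence
$$
\mu_d=-\sum_{n\ge1}\kappa_n^d,\qquad A_d=\sum_{n\ge2}(n-1)\kappa_n^d.
$$
The value of $\mu_d$ agrees with \cite{HoS}.
\end{exm}

\subsection{Proof of Theorem \ref{thm-main}}
We work at $z=z_c$, with the notation of Theorem \ref{thm-system}. We show by induction on
$N$ that $E$ has a $Y$-expansion to precision $N$. This holds for $N=1$, since
$\|E\|_Y=O(h^{2d})$.

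Suppose that it holds for some $N\ge1$. By Proposition \ref{prop-green}, $\Gamma_{u+E}$ has
an $X$-expansion to precision $N$. By the first equation of \eqref{system}, $a$ and
$a^{-1}$ have expansions to precision $N+1$. By the second, $g$ has an $X$-expansion to
precision $N$.

Now use \eqref{skeleton-1} with $n=N+1$. By Proposition \ref{prop-sums} a), each function
$\cI_\sG(g)$ occurring there has a $Y$-expansion to precision $N$. It is multiplied by a
positive power of $\beta=h^d$, so $P$ has a $Y$-expansion to precision $N+1$. By
Proposition \ref{prop-sums} c), $\int P=\hat P(0)$ has an expansion to precision $N+1$. It
follows from \eqref{def-E} that $E$ has a $Y$-expansion to precision $N+1$, which ends the
induction.

Along the way, we have shown that $a$, $g$, $P$ and $\int P$ have expansions to every
precision. The same then holds for $p=a-\int P$, and for $M^{-d}\mu=1/p$, since $p\to1$. By
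\eqref{skeleton-2} and Proposition \ref{prop-sums} a), it holds for $\dot\Pi$; here
$\int ug$ is the Feynman sum of the graph with two vertices and two edges. By Proposition
\ref{prop-sums} c), it holds for $\int|x|^2P$, which is minus the Laplacian of $\hat P$ at
the origin. Finally $\int|x|^2u=d(1-h^2)/12$. Since $A^{-1}\to1$, the formulas \eqref{A-D}
give expansions of $A$ and $M^{-2}D$ to every precision. The expansion of a sequence of
real numbers is unique, so its coefficients are real and do not depend on $N$. \qed

\end{document}
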